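\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}

\parindent0pt
\parskip1ex
\title{Every projective scheme is a quiver Grassmannian\\ over every $E$-wild algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subrepresentations of dimension vector ${\bf e}$ of a representation $V$ of a quiver $Q$ form a projective scheme $\Gr_{\bf e}(V)$, called a quiver Grassmannian. By \cite{Re}, every projective variety has this form, with $V$ Schurian and $Q$ depending on the variety. We show that the quiver, and even relations on it, can be prescribed in advance, as soon as they allow a two-parameter family of stable representations. The ground field $k$ is algebraically closed of any characteristic. We call a finite-dimensional algebra $\Lambda=kQ/I$ \emph{$E$-wild} if it is not $E$-tame in the sense of \cite{DF,AI}, that is, if there are projective modules $P_1,P_0$ such that
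$$\Hom(P_1,P_0)\not=\End(P_0)f+f'\End(P_1)\quad\mbox{for all }f,f':P_1\rightarrow P_0.$$

\begin{theorem}\label{algebras} The following are equivalent for a finite-dimensional algebra $\Lambda=kQ/I$.
\begin{description}
\item[(a)] $\Lambda$ is $E$-wild.
\item[(b)] Some moduli space of stable $\Lambda$-modules has dimension at least two.
\item[(c)] For every $n$ there are a dimension vector ${\bf e}$ and a weight $\theta$ such that every closed subscheme of $\PP^n$ is isomorphic to $\Gr_{\bf e}(V)$ for a Schurian $\Lambda$-module $V$ whose submodules of dimension vector ${\bf e}$ are all $\theta$-stable.
\end{description}
These conditions imply that $\Lambda$ is strictly wild.
\end{theorem}

\begin{theorem}\label{quivers} Let $Q$ be a finite quiver, with loops and oriented cycles allowed.
\begin{description}
\item[(a)] If $Q$ is wild, there is a dimension vector $\delta$ such that, for all $n\geq 1$, every closed subscheme of $\PP^n$ is isomorphic to $\Gr_{\bf e}(V)$ for a Schurian representation $V$ of $Q$ and ${\bf e}=5\lceil\sqrt{n}\,\rceil\,\delta$.
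\item[(b)] The order $\sqrt{n}$ is optimal: if $\Gr_{\bf e}(V)$ is an abelian variety of dimension $r$ (which embeds into $\PP^{2r+1}$), then $\sum_{i\rightarrow j}e_ie_j\geq r$, the sum running over all arrows.
\item[(c)] If $Q$ is not wild, no elliptic curve is a quiver Grassmannian for $Q$.
\end{description}
\end{theorem}

Realizations over varying quivers also go back to Huisgen-Zimmermann and Hille; see \cite{Hi} for the history. In \cite{Hi} (for schemes) and \cite{Ri17}, the quiver is a Kronecker quiver with a varying number of arrows. The closest earlier result is Ringel's theorem \cite{Ri18} that every projective variety is a quiver Grassmannian for any given wild acyclic quiver without relations. There $V$ is not shown to be Schurian, and ${\bf e}$ grows at least linearly in $n$. In the presence of relations wildness is not enough, since all quiver Grassmannians over $k[x,y,z]/(x,y,z)^2$ are connected \cite{Ri14}. The equivalence of (a) and (b) in Theorem \ref{algebras} is a two-parameter analogue of a theorem of Mousavand and Paquette \cite{MP} on $E$-finite algebras. We do not know whether every strictly wild algebra is $E$-wild, nor whether (c) still implies (a) when stability is omitted from it. For path algebras, Theorem \ref{quivers} settles both points.

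\bigskip

Modules are finite-dimensional over $k$ unless they are given over a larger field, and $|{\bf e}|=\sum_ie_i$. A weight is an integral linear form $\theta$ on dimension vectors. Following \cite{Ki}, a module $M$ with $\theta(M)=0$ is semistable if $\theta\leq 0$ on its submodules, and stable if moreover $M\not=0$ and $\theta<0$ on its proper non-zero submodules. The semistable modules form an abelian category closed under extensions, whose simple objects are the stable ones.

It is convenient to work with the scheme $\Gr^{\bf e}(V)$ of \emph{quotients} of $V$ of dimension vector ${\bf e}$, which is $\Gr_{\bf e}(V^*)$ for the opposite algebra. This loses nothing, since duality preserves Schurian modules, stability (replacing $\theta$ by $-\theta$) and wildness of quivers. Both theorems rest on the following construction, in which $\Lambda=kQ/I$ need not be finite-dimensional. It combines the Kronecker modules of \cite{Re,Hi} with the embedding used in \cite{Ri18}.

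\begin{lemma}\label{real} Let $A$, $B$ be Schurian modules with $\Hom(A,B)=0=\Hom(B,A)$, and let $\xi_0,\ldots,\xi_n\in\Ext^1(B,A)$ be linearly independent, where $n\geq 3$. For $p\in\PP^n$, let $W_p$ be the middle term of $\sum_ip_i\xi_i$, and let ${\bf e}$ be its dimension vector. Assume that, for some weight $\theta$, one of the following holds:
\begin{description}
\item[(i)] all $W_p$ are stable;
\item[(ii)] $A$ and $B$ are stable, with dimension vectors of the form $2{\bf d}$ and $3{\bf d}$.
\end{description}
Then every closed subscheme $X\subset\PP^n$ is isomorphic to $\Gr^{\bf e}(V)$ for a Schurian module $V$ whose quotients of dimension vector ${\bf e}$ are all of the form $W_p$.
\end{lemma}

A Kronecker module $N$ is a pair of vector spaces with linear maps $x_0,\ldots,x_n:N_1\rightarrow N_2$. After choosing cocycles for the $\xi_i$, we can attach to $N$ the extension
$$0\rightarrow A\otimes N_2\rightarrow\eta N\rightarrow B\otimes N_1\rightarrow 0$$
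with class $\sum_i\xi_i\otimes x_i$. This defines an exact functor $\eta$, which also applies to families, and $W_p=\eta(k,k;p)$. The functor is fully faithful. Indeed, as $\Hom(A,B)=0$ and $A$, $B$ are Schurian, a map $\eta N\rightarrow\eta N'$ induces linear maps $N_1\rightarrow N_1'$ and $N_2\rightarrow N_2'$. These commute with the $x_i$ because the $\xi_i$ are independent, and they determine the given map because $\Hom(B,A)=0$.

Let $S=k[x_0,\ldots,x_n]$, and let $T_m$ be the Kronecker module $(S_{m-1},S_m)$ given by multiplication, where $m\geq 2$. We claim that, for large $m$, \emph{every quotient $W$ of $\eta T_m$ of dimension vector ${\bf e}$ is isomorphic to some $W_p$}.

Assume (i). Consider a module $Y$ with $\dim Y\leq|{\bf e}|$ and $\Hom(W_p,Y)=0$ for all $p$. Then $\Hom(B,Y)=0$, and the connecting map $\sum_ip_i\xi_i^*:\Hom(A,Y)\rightarrow\Ext^1(B,Y)$ is injective for all $p$. Transposing, we get a matrix of linear forms
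$$\Ext^1(B,Y)^*\otimes S(-1)\rightarrow\Hom(A,Y)^*\otimes S$$
which is surjective at every point of $\PP^n$, hence in all large degrees $m$. Its cokernel in degree $m$ is dual to $\Hom(\eta T_m,Y)$, which therefore vanishes. The bound on $m$ can be taken independent of $Y$: the size of the matrix is bounded, and the matrices of a given size which are surjective in degree $m$ form an ascending chain of open sets, which becomes stationary.

Now let $Y$ be a non-zero quotient of $W$ of minimal dimension with $\theta(Y)\leq 0$; then $\theta\leq 0$ on all submodules of $Y$. Since $\Hom(\eta T_m,Y)\not=0$, there is a non-zero map $W_p\rightarrow Y$ for some $p$. It is injective, as $\theta>0$ on the proper non-zero quotients of $W_p$. Comparing dimensions gives $W=Y\simeq W_p$.

Assume (ii). Then $\eta T_m$ and $W$ are semistable, so the image of $A\otimes S_m$ in $W$ is some $A^a$, with quotient some $B^b$. From $2a+3b=5$ we get $a=b=1$. Thus $W$ is an extension of $B$ by $A$, say with class $\zeta$, and the projection induces non-zero linear forms $\alpha$ on $S_{m-1}$ and $\beta$ on $S_m$ with $\alpha(u)\zeta=\sum_i\beta(x_iu)\xi_i$ for all $u$. Hence $\zeta$ is a non-zero combination of the $\xi_i$, and the claim follows.

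Next, $\Gr^{(1,1)}(T_m)=\PP^n$ as schemes, with universal quotient $(\cO(m-1),\cO(m))$. To see this, consider a quotient over any base. It consists of line bundles $L_1,L_2$, maps $p_i:L_1\rightarrow L_2$, and surjections $\alpha,\beta$ from $S_{m-1}\otimes\cO$, $S_m\otimes\cO$ onto them with $\beta(x_iu)=p_i\alpha(u)$. The $p_i$ have no common zero, so they define a morphism $p$ to $\PP^n$. Where $p_j$ is invertible, $\beta$ kills all $(x_i-(p_i/p_j)x_j)S_{m-1}$. Thus $\beta$ is evaluation at $p$, and so is $\alpha$.

Applying $\eta$ gives a morphism $\PP^n\rightarrow\Gr^{\bf e}(\eta T_m)$. For large $m$ it is bijective on points, by the claim and since $\eta$ is exact and fully faithful. It is also bijective on tangent spaces, these being the spaces of homomorphisms from the kernel to the quotient. So it is a surjective closed immersion. The target then has dimension $n$ and tangent spaces of dimension $n$, hence is smooth, and the morphism is an isomorphism.

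For a subspace $J\subset S_m$, put
$$V=\eta(S_{m-1},S_m/J)=\eta T_m/(A\otimes J).$$
Then $\Gr^{\bf e}(V)$ is the subscheme of $\PP^n$ on which $A\otimes J\otimes\cO\rightarrow A\otimes\cO(m)$ vanishes, that is, the zero scheme of $J$. For large $m$ we will choose $J$ with zero scheme $X$ and with
\begin{equation}\label{J}J\cap(x_i,x_j)=0\quad\mbox{for all }i\not=j.\end{equation}
If $X=\PP^n$, take $J=0$. Otherwise, move $X$ by a linear transformation so that it contains no coordinate point. Let ${\mathfrak a}$ be its homogeneous ideal, and suppose that ${\mathfrak a}_{m_0}$ generates the ideal sheaf. Put $t=(n+1)\dim{\mathfrak a}_{m_0}$. For $m\geq m_0$, the $t$-tuples in ${\mathfrak a}_m$ generating the ideal sheaf form an open set. It is non-empty, as one sees by multiplying a basis of ${\mathfrak a}_{m_0}$ by the $x_i^{m-m_0}$. Some element of ${\mathfrak a}_{m_0}$ is non-zero in $S/(x_i,x_j)$, a polynomial ring in at least two variables, so the image of ${\mathfrak a}_m$ there has dimension greater than $m-m_0$. For $m\geq m_0+t$, a general $t$-tuple is therefore independent modulo every $(x_i,x_j)$, and its span is the required $J$.

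It remains to check that $(S_{m-1},S_m/J)$, and hence $V$, is Schurian. Let $(\alpha,\beta)$ be an endomorphism. For $u\in S_{m-2}$, both $x_i\alpha(x_ju)$ and $x_j\alpha(x_iu)$ represent $\beta(x_ix_ju)$, so they are equal by (\ref{J}). Consequently the rational function $\alpha(w)/w$ is the same for all monomials $w$ of degree $m-1$. Taking $w=x_0^{m-1}$ and $w=x_1^{m-1}$ shows that it is constant. So $\alpha$ is a scalar, and $\beta$ is the same scalar because $S_m=\sum_ix_iS_{m-1}$. This proves Lemma \ref{real}.

\bigskip

We turn to Theorem \ref{quivers}. Let $\langle\,,\,\rangle$ be the Euler form of $Q$, let $(\,,\,)$ be its symmetrization, and let $\varepsilon_i$ be the coordinate vectors. For (a) we may assume that $Q$ is connected and wild. The matrix of the $(\varepsilon_i,\varepsilon_j)$ then has a negative eigenvalue, and by Perron--Frobenius its least eigenvalue has a positive eigenvector. Approximating this, we find a dimension vector $\delta$ with $\delta_i>0$ and $(\delta,\varepsilon_i)<0$ for all $i$. In particular $\langle\delta,\delta\rangle\leq-1$.

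A general representation whose dimension vector ${\bf a}$ is a positive multiple of $\delta$ is stable for $\theta=\langle\delta,-\rangle-\langle-,\delta\rangle$. This is due to Kac and Schofield \cite{Ka,Sc}; we recall the argument, which allows loops and any characteristic. Suppose that all representations of dimension vector ${\bf a}$ have a subrepresentation of dimension vector ${\bf b}\not=0,{\bf a}$ (for a single representation this is a closed condition). Counting dimensions in the variety of such pairs gives $\langle{\bf b},{\bf a}-{\bf b}\rangle\geq 0$. With $t_i=b_i/a_i$, connectedness of $Q$ gives
$$({\bf b},{\bf a}-{\bf b})=\sum_it_i(1-t_i)a_i({\bf a},\varepsilon_i)+\sum_{i<j}(\varepsilon_i,\varepsilon_j)a_ia_j(t_i-t_j)^2<0.$$
Hence $\langle{\bf a},{\bf b}\rangle-\langle{\bf b},{\bf a}\rangle=({\bf b},{\bf a}-{\bf b})-2\langle{\bf b},{\bf a}-{\bf b}\rangle<0$, as required.

Put $t=\lceil\sqrt{n}\,\rceil$, and choose stable representations $A$, $B$ of dimension vectors $2t\delta$, $3t\delta$. They are Schurian and have no non-zero maps between them, so
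$$\dim\Ext^1(B,A)=-6t^2\langle\delta,\delta\rangle\geq 6n\geq\max(n,3)+1.$$
Case (ii) of Lemma \ref{real}, applied to the opposite quiver, now yields (a).

For the negative statements, suppose that $X=\Gr_{\bf e}(V)$ contains no rational curve, and let $\iota:U\rightarrow V$ be a point of $X$. Every homomorphism $h:U\rightarrow V$ has its image in $U$, for otherwise the images of $\iota+th$, $t\in k$, would trace out a rational curve. So the points of $X$ are pairwise non-isomorphic representations, and the tangent space $\Hom(U,V/U)$ embeds into $\Ext^1(U,U)$. The latter has dimension at most $\sum_{i\rightarrow j}e_ie_j$, which proves (b). The same argument proves that (c) implies (b) in Theorem \ref{algebras}, since an abelian surface realized as in (c) maps injectively to a moduli space of stable modules.

Now suppose in addition that $Q$ is not wild and that $X$ is infinite. By the classification of representations of Dynkin and extended Dynkin quivers \cite{DoF}, all but finitely many indecomposables of dimension at most $|{\bf e}|$ belong to finitely many families $(N_t)$ of pairwise non-isomorphic representations, parametrized by open subsets of the affine line. In each family, $\dim\Hom(N_t,V)$ is minimal for all but finitely many $t$. As $X$ contains infinitely many isomorphism classes, some $U\in X$ is of the form $N_{t_0}\oplus U'$ with $\dim\Hom(N_{t_0},V)$ minimal. The spaces $\Hom(N_t,V)$ form a vector bundle near $t_0$, so $\iota$ extends to a family of injections $N_t\oplus U'\rightarrow V$. Their images trace out a rational curve in $X$, a contradiction. This proves Theorem \ref{quivers}.

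\bigskip

From now on $\Lambda$ is finite-dimensional. To deduce (c) from (b) in Theorem \ref{algebras}, we will produce case (i) of Lemma \ref{real} from vector bundles on a curve of large genus in the moduli space. The idea that global sections turn stable sheaves into stable modules comes from \'Alvarez-C\'onsul and King \cite{AK}. Here the algebra is given in advance, and we obtain the necessary control over submodules from the following lemma.

\begin{lemma}\label{generic} Assume (b), and let $g_0\geq 1$. There are a weight $\theta$, a function field $K$ in one variable over $k$ of genus at least $g_0$, and a $\Lambda\otimes K$-module $G$ of dimension vector ${\bf d}\not=0$ over $K$, with $\theta({\bf d})=0$, such that the following holds for $\varphi=-\theta$. For every $\rho\in\End_K(G)$ there is a constant $\kappa_\rho$ such that
\begin{equation}\label{almost}\dim\,(M+\rho M)/M\leq\kappa_\rho\,\varphi(M)\end{equation}
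for all $r$ and all $\Lambda$-submodules $M\subset G^r$ of finite dimension over $k$. Moreover, $\varphi(M)\geq 1$ for all such $M\not=0$.
\end{lemma}

Let ${\mathcal M}$ be a moduli space of $\theta$-stable modules of dimension vector ${\bf d}$ with $\dim{\mathcal M}\geq 2$. Some irreducible open subset of ${\mathcal M}$ maps dominantly to the affine plane. Choose a smooth plane curve $D$ of genus at least $g_0$ meeting an open set contained in the image, and an irreducible curve in the variety of stable representations which dominates $D$. Let $K$ be the function field of the latter curve. Its generic point is a $\Lambda\otimes K$-module $G$ such that $G\otimes_K\overline{K}$ is stable.

We use the following consequence of \cite{Ki,DW}, which can be found in this form in \cite{AI}: for every $\theta$-semistable module $Y$ there is a map $f:P_1\rightarrow P_0$ of projective modules such that $\Hom(f,Y)$ is bijective and $\dim\Hom(P_0,-)-\dim\Hom(P_1,-)$ is a positive multiple of $\theta$. We apply this at a closed point of our curve, and replace $\theta$ by this multiple. Then $\Hom(f,G)$ is bijective. So for $M\subset G^r$ as in the lemma, $\Hom(f,M)$ is injective, with a cokernel of dimension $\varphi(M)\geq 0$.

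Let $R$ be the set of all $\rho\in\End_K(G)$ for which a constant as in (\ref{almost}) exists. This is a $k$-subalgebra containing the image of $\Lambda$. If $\rho\in R$ is invertible on $G$, then $\rho^{-1}\in R$, because $\dim(M+\rho^{-1}M)=\dim(M+\rho M)$. Each $\Hom(P_i,G)$ is a direct sum of vertex spaces of $G$, so $\Hom(f,G)^{-1}$ is a matrix of maps between vertex spaces, which we extend by zero to endomorphisms of $G$. These entries lie in $R$, since $\Hom(f,G^r)^{-1}$ maps a subspace of codimension $\varphi(M)$ in $\Hom(P_1,M)$ into $\Hom(P_0,M)$.

An $R$-invariant $\overline{K}$-subspace $G'$ of $G\otimes_K\overline{K}$ is thus a submodule for which $\Hom(f,G')$ is bijective. So $\theta$ vanishes on its dimension vector, and $G'$ is zero or the whole space, by stability. Burnside's theorem gives $KR=\End_K(G)$. Hence $R$ is a prime ring satisfying a polynomial identity, and its centre is the field $K_0=R\cap K$. By Posner's theorem \cite{Ro}, such a ring is finite-dimensional and central simple over $K_0$. It follows that $R\otimes_{K_0}K=\End_K(G)$. As $K_0$ is $k$ or a function field in one variable, Tsen's theorem gives $R=\End_{K_0}(G_0)$ for a simple $R$-submodule $G_0\subset G$, and then $G=G_0\otimes_{K_0}K$.

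The $K$-point of ${\mathcal M}$ defined by $G$ therefore comes from the $K_0$-point defined by $G_0$. So $k(D)\subset K_0$, and $K_0$ is a function field of genus at least $g_0$. Replacing $(K,G)$ by $(K_0,G_0)$, we obtain (\ref{almost}) for all $\rho$. Finally, if $\varphi(M)=0$, then $M$ is a $K$-vector space by (\ref{almost}), and so $M=0$. This proves Lemma \ref{generic}.

\bigskip

Fix $n\geq 3$, apply Lemma \ref{generic} with $g_0=n+1$, and let $C$ be the smooth projective curve with function field $K$, of genus $g\geq n+1$. Since $\Lambda$ is finite-dimensional, the constant sheaf $G$ contains a $\Lambda$-invariant vector bundle $\cU=\bigoplus_{i\in Q_0}\cU_i$ with generic fibre $G$. For a vector bundle $\cE$ with generic fibre $\cE_K$, consider the $\Lambda$-module
$$\Phi\cE=H^0(C,\cU\otimes\cE)\subset G\otimes_K\cE_K.$$
If $L$ is a line bundle of large degree, then $\Phi L$ has dimension vector $(\deg\cU_i)_i+(\deg L+1-g){\bf d}$. So $\varphi(\Phi L)$ equals $c=\varphi((\deg\cU_i)_i)$, and $c\geq 1$.

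Choose $\cU$ with $c$ minimal. Then all fibres of $\cU$ are semistable, by Langton's argument \cite{La}: if a fibre had a quotient $Y$ with $\theta(Y)<0$, the kernel of $\cU\rightarrow Y$ would have the smaller invariant $c+\theta(Y)$. Twisting does not change $c$, so we may assume that $\cU$ is globally generated and $H^1(\cU)=0$. Put $M_0=H^0(\cU)$, so that $\varphi(M_0)=c$. The module $G/M_0$ is the union, over all effective divisors $\Delta$, of the modules $H^0(\cU(\Delta)/\cU)$. These are filtered by fibres of $\cU$, hence semistable. Therefore, for finite-dimensional submodules $M$,
\begin{equation}\label{lower}M_0^s\subset M\subset G^s\quad\mbox{implies}\quad\varphi(M)\geq sc.\end{equation}

\begin{lemma}\label{structure} There is a constant $\kappa\geq 1$ with the following property. For every finite-dimensional $K$-space $F$ and every finite-dimensional submodule $M\subset G\otimes_KF$, there is a subspace $F'\subset F$, of dimension $s$ say, such that $M'=M\cap(G\otimes_KF')$ satisfies
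$$\dim M/M'\leq\kappa\,\varphi(M)\quad\mbox{and}\quad\varphi(M)\geq sc.$$
The second inequality is strict unless $M=M'$.
\end{lemma}

Choose a $K$-basis $(u_j)$ of $G$ inside $M_0$ and a $k$-basis $(v_l)$ of $M_0$. Let $\rho_{jl}\in\End_K(G)$ send $u_j$ to $v_l$ and the other $u_{j'}$ to zero, and put $\kappa=1+\sum_{j,l}\kappa_{\rho_{jl}}$. Let $F'$ be the $K$-span of
$$\Gamma=\{y\in F\;:\;M_0\otimes y\subset M\}.$$
By (\ref{almost}), the elements $z\in M$ with $\rho_{jl}z\in M$ for all $j,l$ form a subspace of codimension at most $\kappa\varphi(M)$. If $z=\sum_ju_j\otimes y_j$ is such an element, then $v_l\otimes y_j\in M$ for all $j,l$. So all $y_j$ lie in $\Gamma$, and $z\in M'$. This gives the first inequality. A basis of $F'$ inside $\Gamma$ identifies $M'$ with a module between $M_0^s$ and $G^s$, whence $\varphi(M')\geq sc$ by (\ref{lower}). Finally, $M/M'$ embeds into $G\otimes_K(F/F')$, so $\varphi(M/M')\geq 1$ unless $M=M'$. This proves Lemma \ref{structure}.

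Now choose $h$ so large that $\cU\otimes L$ is globally generated with vanishing $H^1$ for all line bundles $L$ of degree at least $h$, and that the common dimension $\ell$ of the $\Phi L$ with $\deg L=h$ exceeds $2c^2\kappa$. Since $g\geq 2$, there are line bundles $L_1,L_2$ of degrees $h,h+1$ with $\Hom(L_1,L_2)=0$. Put $A=\Phi L_1$ and $B=\Phi L_2$.

Let $L,L'\in\{L_1,L_2\}$, and let $M\subset G\otimes_K(L_K\oplus L'_K)$ be the graph of a homomorphism $\Phi L\rightarrow\Phi L'$. Then $\varphi(M)=c$ and $\dim M\geq\ell>\kappa c$. In Lemma \ref{structure} we thus have $M'\not=0$, so $s=1$ and $M=M'$. This means that the homomorphism is induced by a $K$-linear map $L_K\rightarrow L'_K$. That map sends $L$ into $L'$, as $\cU\otimes L$ is globally generated. Hence $\Hom(\Phi L,\Phi L')=\Hom(L,L')$. In particular, $A$ and $B$ are Schurian and $\Hom(A,B)=0=\Hom(B,A)$.

Let $0\rightarrow L_1\rightarrow\cE\rightarrow L_2\rightarrow 0$ be a non-split extension. All line subbundles of $\cE$ have degree at most $h$, since one of larger degree would map isomorphically onto $L_2$. The module $\Phi\cE$ is an extension of $B$ by $A$, of dimension $2\ell+|{\bf d}|$ and with $\varphi(\Phi\cE)=2c$. We claim that all proper non-zero submodules $M\subset\Phi\cE$ satisfy
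\begin{equation}\label{slope}\frac{\varphi(M)}{\dim M}>\frac{2c}{2\ell+|{\bf d}|}.\end{equation}
This is clear if $\varphi(M)\geq 2c$. Otherwise $s\leq 1$ in Lemma \ref{structure}, applied with $F=\cE_K$, and we show that the left-hand side is at least $c/\ell$. If $s=0$, it is at least $1/\kappa>c/\ell$. If $s=1$, then $M'\subset\Phi\cE'$ for the line subbundle $\cE'\subset\cE$ with generic fibre $F'$. As $\cE'$ embeds into a line bundle of degree $h$, we have $\dim M'\leq\ell$. So the left-hand side is at least $c/\ell$ if $M=M'$, and at least $(c+1)/(\ell+2c\kappa)>c/\ell$ otherwise. This proves (\ref{slope}).

By (\ref{slope}), all these modules $\Phi\cE$ are stable for the weight $\theta'=(2\ell+|{\bf d}|)\theta+2c\dim$. In particular they are indecomposable, so the linear map $\Ext^1(L_2,L_1)\rightarrow\Ext^1(B,A)$ induced by $\Phi$ is injective. Its source has dimension $g\geq n+1$. Choosing $\xi_0,\ldots,\xi_n$ in its image, we are in case (i) of Lemma \ref{real}. Applied to the opposite algebra, this construction shows that (b) implies (c). Applied to $\Lambda$, it gives a fully faithful exact functor $\eta$ from the representations of a wild Kronecker quiver to $\Lambda$-modules, so $\Lambda$ is strictly wild.

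\bigskip

It remains to compare (a) and (b). For $f,f':P_1\rightarrow P_0$, the equality $\Hom(P_1,P_0)=\End(P_0)f+f'\End(P_1)$ says that $\Hom(f,\Coker f')$ is surjective. Equivalently, $\Hom(\Coker f',\Ker\nu f)=0$, where $\nu$ is the Nakayama functor.

Assume (b), and let $W_p$, $p\in\PP^n$, be the $\theta'$-stable modules just constructed. Choose $P_1,P_0$ with $\theta'=\dim\Hom(P_0,-)-\dim\Hom(P_1,-)$, and suppose that $\Hom(f,\Coker f')$ is surjective. Then $\Hom(f,Y)$ is surjective, and so $\theta'(Y)\geq 0$, for all quotients $Y$ of $\Coker f'$. The $W_p$ are the fibres of an extension of $B\otimes\cO(-1)$ by $A\otimes\cO$. Hence the determinants of $\Hom(f,W_p)$ and $\Hom(f',W_p)$ are forms of degree $\theta'(B)>0$ in $p$, and they have a common zero. At this point there is a non-zero map $\Coker f'\rightarrow W_p$, which is surjective by stability. But then $\Hom(f,W_p)$ is surjective, a contradiction. So (a) holds.

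Conversely, assume that all moduli spaces of stable modules have dimension at most one. Take any $P_1,P_0$, and put $\theta=\dim\Hom(P_0,-)-\dim\Hom(P_1,-)$. We use an incidence count similar to the one in \cite{MP}. Let $Z$ be a $\GL_{\bf b}$-invariant variety of modules of dimension vector ${\bf b}$, and write $\dim Z=\dim\GL_{\bf b}-1+q$. The triples $(Y,\pi,f)$ with $Y\in Z$, $\pi:P_0\rightarrow Y$ surjective and $\pi f=0$ form a variety of dimension at most $\dim Z+\theta({\bf b})+\dim\Hom(P_1,P_0)$. The group $\GL_{\bf b}$ acts freely on it, leaving $f$ fixed. So the $f$ for which $\Coker f$ has a quotient in $Z$ lie in a closed set of codimension at least $1-q-\theta({\bf b})$. Dually, the $f$ for which $\Ker\nu f$ has a submodule in $Z$ lie in a closed set of codimension at least $1-q+\theta({\bf b})$.

If $\Coker f$ has a quotient $Y$ with $\theta(Y)<0$, choose $Y$ with $\theta(Y)/\dim Y$ minimal, and then with $\dim Y$ minimal. This $Y$ is stable for the weight $(\dim Y)\theta-\theta(Y)\dim$. Only finitely many dimension vectors can occur, and the corresponding stable loci $Z$ have $q\leq 1$. Hence, for general $f$, we have $\theta\geq 0$ on all quotients of $\Coker f$, and dually $\theta\leq 0$ on all submodules of $\Ker\nu f$.

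Fix such a general $f'$. The kernels of the semistable quotients of $\Coker f'$ are closed under intersection, so there is a largest semistable quotient. Let $Y_1,\ldots,Y_t$ be its stable factors. For general $f$, a non-zero map $\Coker f'\rightarrow\Ker\nu f$ has a semistable image, so it forces some $Y_i$ to embed into $\Ker\nu f$. The count, applied to the orbit of $Y_i$ (where $q=0$ and $\theta({\bf b})=0$), excludes this for general $f$. Thus $\Hom(\Coker f',\Ker\nu f)=0$ for some $f$, and $\Lambda$ is not $E$-wild. This completes the proof of Theorem \ref{algebras}.

\end{document}
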